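\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate, hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\length}{length}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\En{\mathcal{E}}
\def\Hm{\mathcal{H}_m}
\def\J{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations of joint convex hulls]{Large deviations of joint convex hulls \\ of several random walks and Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

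\begin{abstract}
We compute large deviations rate functions for the convex hull of $m$ independent Gaussian random walks, or Brownian motions, issued from one point. For several walks these functions had been studied by simulation only.

In the plane we find the rate functions and all optimal trajectories, for the perimeter and for the area, for every $m$. At most three walks take part in a large deviation of the perimeter, and at most four in a large deviation of the area.

In $\R^d$ we find the rate function of the mean width for every $m$, and that of the volume for every $m \ge 2d$. A large volume is produced by exactly $2d$ walks, which run straight to the vertices of a regular cross-polytope. The threshold $2d$ is exact.

The proofs rest on sharp isoperimetric inequalities for systems of curves with a common endpoint. The main tool replaces a curve by a random family of segments, without loss of expected volume or mean width and at a lower expected cost.
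\end{abstract}

\maketitle

\section{Introduction}

Let $(S^{(i)}_k)_{k \ge 0}$, $1 \le i \le m$, be independent random walks in $\R^d$, $d \ge 2$, that start at the origin and whose increments are independent copies of a random vector $X$. Unless stated otherwise, $X$ is standard Gaussian. Our object is the joint convex hull
\[
C_n := \conv\{S^{(i)}_k : 1 \le i \le m, \ 0 \le k \le n\}.
\]
We write $V_n$ for its volume and $W_n$ for its mean width, normalised so that the mean width of a segment equals its length. In the plane $A_n := V_n$ is the area and $P_n := 2W_n$ is the perimeter.

The typical size of the hull is well understood. For $m$ planar Brownian motions run up to time $T$, Randon-Furling, Majumdar and Comtet~\cite{RMC} found the expected perimeter and area exactly. As $m \to \infty$, these behave like $2\pi\sqrt{2T\log m}$ and $2\pi T \log m$. Thus every additional walker enlarges the typical hull.

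This paper is about the atypical events $\{W_n \ge xn\}$ and $\{V_n \ge vn^d\}$. For a single planar walk, their logarithmic asymptotics were observed numerically by Claussen et al.~\cite{CHM} and established by Akopyan and Vysotsky~\cite{AV}. The optimal trajectories are segments for the perimeter and half-circles for the area. Vysotsky~\cite{Vys} later treated the area for a wide class of increments. Closely related variational problems give the constants in the laws of the iterated logarithm of Khoshnevisan~\cite{Kho}, Kuelbs and Ledoux~\cite{KL}, and Cygan et al.~\cite{CSSW}. For the volume of the hull of one centred walk in $\R^d$, $d \ge 3$, one has to find the curve of a given length with the largest convex hull. This is an old unsolved problem; see Zalgaller~\cite{Zal} and Tilli~\cite{Tilli}.

Several walks were considered by Dewenter, Claussen, Hartmann and Majumdar~\cite{DCHM}. They sampled the far tails of $P_n$ and $A_n$ for $2 \le m \le 6$ planar Gaussian walks and found evidence of large deviations principles ({\it LDPs}) with a quadratic and a linear rate function, respectively. They left open the analytic determination of these functions, as well as the case of higher dimensions. We know of no later solution.

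We follow the method of~\cite{AV}: Mogulskii's theorem turns the question into a variational problem for trajectories, which is then solved by an isoperimetric inequality for convex hulls. However, the inequalities used in~\cite{AV} suffice only for $m \le 2$, when the trajectories form a single curve. For larger $m$ they form a tree, whose cost is not a function of its total length. For instance, Tilli's inequality for planar connected sets~\cite{Tilli} bounds the rate function of the area from below by $\pi a/m$. This is not sharp for any $m \ge 3$, and it degenerates as $m$ grows.

We prove the sharp inequalities (Theorem~\ref{thm: iso}). In the plane they answer the question of~\cite{DCHM} completely (Theorems~\ref{thm: width} and~\ref{thm: area}):
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & m=1 & m=2 & m=3 & m \ge 4 \\ \hline
-\lim \frac1n \log \P(P_n \ge pn) & p^2/8 & p^2/16 & p^2/18 & p^2/18 \\
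-\lim \frac1n \log \P(A_n \ge an^2) & \pi a & \pi a/2 & 2a/\sqrt3 & a
\end{array}
\]
The first column is from~\cite{AV}, and the second one follows from the same argument. In contrast with the expectations, the rates stop changing after finitely many walkers. In $\R^d$ we find the rate function of the mean width for all $m$, and that of the volume for all $m \ge 2d$ (Theorem~\ref{thm: volume}). We do not find the latter for $d \ge 3$ and $m<2d$, a range that contains the unsolved problem mentioned above.

Two arguments are needed. The first one (Proposition~\ref{prop: transfer}) transfers inequalities from finite families of vectors to systems of curves, with no loss in the constant. For the mean width, the required inequality for vectors is the propeller theorem, conjectured by Khot and Naor~\cite{KN}. For the volume, we obtain it by adapting an idea of Ivanov~\cite{Iva26}. The second argument (Proposition~\ref{prop: three}) handles the area for three planar walks, where the first one is not sharp.

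\medskip
Section~\ref{sec: results} contains the results, including their versions for Brownian motions and for non-Gaussian walks. The isoperimetric inequalities are proved in Section~\ref{sec: iso} and applied in Section~\ref{sec: proofs}. Two elementary computations are left to the Appendix.

\section{Main results} \label{sec: results}

\subsection{Notation}
For a non-empty compact convex set $C \subset \R^d$, let $s_C(u) := \max_{x \in C} u \cdot x$ be its support function. With $Z$ a standard Gaussian vector in $\R^d$, put
\[
W(C) := \sqrt{2\pi} \, \E s_C(Z).
\]
This is the first intrinsic volume of $C$, and $W_n = W(C_n)$. In the plane it is half the perimeter, by Cauchy's formula. The letter $F$ stands for either $W$ or $\vol$, and $\kappa$ for its degree of homogeneity, $1$ or $d$ respectively. For $d=2$ we also write $A$ for $\vol$.

A {\it bouquet} is a tuple $h=(h_1, \ldots, h_m)$ of absolutely continuous curves $h_i:[0,1] \to \R^d$, its {\it arms}, such that $h_i(0)=0$ and $h_i' \in L^2$. Denote by $\Hm$ the set of bouquets with $m$ arms, and by $C(h)$ the convex hull of the union of the arms. The {\it Gram matrix} and the {\it energy} of $h$ are
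\[
G(h) := \sum_{i=1}^m \int_0^1 h_i'(t) h_i'(t)^\top dt, \qquad \En(h) := \tr G(h) = \sum_{i=1}^m \int_0^1 |h_i'(t)|^2 dt.
\]

An arm is {\it straight} if $h_i(t) = t h_i(1)$ for all $t$, and $h_i(1)$ is its {\it tip}. A bouquet is a {\it regular $k$-star} if exactly $k$ arms are non-zero, these are straight, and their tips are the vertices of a regular $k$-gon centred at the origin. For $k=2$ this means two opposite points, and for $k=1$ any non-zero point. A bouquet is a {\it cross} if exactly $2d$ arms are non-zero, these are straight, and their tips are $\pm r e_1, \ldots, \pm r e_d$ for some $r>0$ and some orthonormal basis $e_1, \ldots, e_d$.

For $x>0$, let $H_F(x)$ be the set of bouquets of least energy among those with $F(C(h))=x$. We call them the {\it optimal trajectories}. In each theorem below, the rate function $\J_F$ is infinite on $(-\infty,0)$, and the LDP comes with the following two relations, valid for all $x, \varepsilon>0$:
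\begin{gather}
\lim_{n \to \infty} \frac1n \log \P\big(F(C_n) \ge x n^\kappa\big) = -\J_F(x), \label{eq: tail} \\
\lim_{n \to \infty} \P\Big( \max_{i,k} \Big| \frac{S^{(i)}_k}{n} - h_i\Big(\frac kn\Big) \Big| \le \varepsilon \text{ for some } h \in H_F(x) \, \Big| \, F(C_n) \ge x n^\kappa \Big) = 1. \label{eq: shape}
\end{gather}

\subsection{Large deviations of the perimeter and the mean width}
Put
\[
w_1 := 1, \qquad w_2 := 2, \qquad w_m := 9/4 \ \text{ for } m \ge 3.
\]

\begin{theorem} \label{thm: width}
Let $d \ge 2$ and $m \ge 1$.

1. The sequence $(W_n/n)_{n \ge 1}$ satisfies the LDP with speed $n$ and the rate function $\J_W(x) = x^2/(2w_m)$, $x \ge 0$. Relations \eqref{eq: tail} and \eqref{eq: shape} hold.

2. For all $n \ge 1$ and $x \ge 0$,
\[
\P(|W_n - \E W_n| \ge xn) \le 2 \exp\big(-n x^2/(2w_m)\big).
\]

3. If $d=2$, then $H_W(x)$ consists of the regular $\min(m,3)$-stars whose non-zero arms have length $x$ for $m=1$, $x/2$ for $m=2$, and $2x/(3\sqrt3)$ for $m \ge 3$.
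\end{theorem}

So, however many planar walkers there are, a large perimeter is created by three of them, which leave the origin at mutual angles $2\pi/3$. The others stay within distance $o(n)$ of the origin. Since $\E W_n = O(\sqrt n)$, Part~1 shows that the exponent in Part~2 is the best possible.

\begin{remark}
For $m \ge 3$, Theorem~\ref{thm: width} uses the propeller theorem in $\R^d$. We prove it in the Appendix for the planar partitions that we need. For $d=3$ it was published in~\cite{HJN}, and for $d \ge 4$ we rely on the recent preprints~\cite{OpenAI, Heilman}. Our results on the area and the volume do not depend on it.
\end{remark}

\subsection{Large deviations of the area}
Put
\[
\alpha_1 := \pi, \qquad \alpha_2 := \pi/2, \qquad \alpha_3 := 2/\sqrt3, \qquad \alpha_m := 1 \ \text{ for } m \ge 4.
\]

\begin{theorem} \label{thm: area}
Let $d=2$ and $m \ge 1$.

1. The sequence $(A_n/n^2)_{n \ge 1}$ satisfies the LDP with speed $n$ and the rate function $\J_A(a) = \alpha_m a$, $a \ge 0$. Relations \eqref{eq: tail} and \eqref{eq: shape} hold.

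2. The set $H_A(a)$ consists of the following bouquets, scaled so that $A(C(h))=a$:
\begin{enumerate}[a)]
\item for $m=1$, a half-circle traversed at constant speed;
\item for $m=2$, the two halves of a half-circle with midpoint at the origin, each traversed at constant speed;
\item for $m=3$, the regular $3$-stars;
\item for $m \ge 4$, the regular $4$-stars.
\end{enumerate}
\end{theorem}

The optimal trajectories thus change from curved to straight between two and three walkers.

\subsection{Large deviations of the volume}

\begin{theorem} \label{thm: volume}
Let $d \ge 2$ and $m \ge 1$.

1. The sequence $(V_n/n^d)_{n \ge 1}$ satisfies the LDP with speed $n$ and the rate function $\J_{\vol}(v) = \beta_{d,m} v^{2/d}$, $v \ge 0$, for some $\beta_{d,m} \in (0,\infty)$. Relations \eqref{eq: tail} and \eqref{eq: shape} hold.

2. If $m \ge 2d$, then
\[
\beta_{d,m} = \frac d4 \, (d!)^{2/d},
\]
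and $H_{\vol}(v)$ consists of the crosses with $r = \frac12 (d! \, v)^{1/d}$.

3. If $m<2d$, then $\beta_{d,m} > \frac d4 (d!)^{2/d}$.
\end{theorem}

If $X$ is centred Gaussian with a non-degenerate covariance matrix $\Sigma$, a linear change of variables shows that the rate function is $\beta_{d,m} (v/\sqrt{\det \Sigma})^{2/d}$.

In view of Theorem~\ref{thm: area}, one might expect straight arms as soon as $m>d$. This is false.

\begin{example} \label{ex: four}
For $d=3$ and $m=4$, no optimal trajectory has all its arms straight. The proof is in the Appendix.
\end{example}

\subsection{Convex hulls of Brownian motions}
Let $\mathsf C_T$ be the joint convex hull of $m$ independent standard Brownian motions in $\R^d$, started at the origin and run up to time $T$.

\begin{theorem} \label{thm: BM}
As $T \to \infty$, the family $F(\mathsf C_T)/T^\kappa$ satisfies the LDP with speed $T$ and the rate function $\J_F$ given above. Relations \eqref{eq: tail} and \eqref{eq: shape} hold with real $k$ and $n$. In particular, for $m \ge 2d$,
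\[
\lim_{v \to \infty} v^{-2/d} \log \P(\vol(\mathsf C_1) \ge v) = -\frac d4 (d!)^{2/d}.
\]
\end{theorem}

\subsection{Further extensions}

\subsubsection{Rotationally invariant increments}
When the optimal trajectories use all the walkers, they do not depend on the Gaussian assumption. Suppose that $X$ is rotationally invariant and $\E e^{u \cdot X}<\infty$ for all $u \in \R^d$. Its rate function
\[
I(v) := \sup_{u \in \R^d} \big(u \cdot v - \log \E e^{u \cdot X}\big)
\]
then has the form $I(v) = \underline I(|v|)$.

\begin{prop} \label{prop: radial}
Assume in addition that $r \mapsto \underline I(\sqrt r)$ is convex on $[0,\infty)$. Let $F=W$ and $m \le 3$, or $F=A$ and $m \le 4$, or $F=\vol$ and $m=2d$. Then $F(C_n)/n^\kappa$ satisfies the LDP with speed $n$ and the rate function
\[
x \mapsto m \, \underline I\big(\sqrt{2\J_F(x)/m}\big), \qquad x \ge 0.
\]
\end{prop}

For example, for $2d$ such walks the rate function of the volume is $2d \, \underline I\big(\frac12 (d!\,v)^{1/d}\big)$.

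\subsubsection{Laws of the iterated logarithm}
The next statement requires only two moments.

\begin{cor} \label{cor: LIL}
Let $X$ have zero mean and identity covariance matrix, and put $\ell_n := \sqrt{2n \log\log n}$. Then, almost surely,
\[
\limsup_{n \to \infty} \frac{W_n}{\ell_n} = \sqrt{w_m}, \qquad
\limsup_{n \to \infty} \frac{A_n}{\ell_n^2} = \frac{1}{2\alpha_m}, \qquad
\limsup_{n \to \infty} \frac{V_n}{\ell_n^d} = \frac{1}{d!}\Big(\frac 2d\Big)^{d/2},
\]
where $d=2$ in the second equality and $m \ge 2d$ in the third one.
\end{cor}

\section{Isoperimetric inequalities for bouquets of curves} \label{sec: iso}

All the constants above come from the following result.

\begin{theorem} \label{thm: iso}
Let $h \in \Hm$ be non-zero.
\begin{enumerate}[a)]
\item \label{item: W} We have $W(C(h))^2 \le w_m \En(h)$. Equality holds for the regular $\min(m,3)$-stars, and only for them if $d=2$.
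\item \label{item: V} We have
\[
d! \vol(C(h)) \le 2^{d/2} \sqrt{\det G(h)} \le (2\En(h)/d)^{d/2}.
\]
The first and the last terms are equal if and only if $h$ is a cross.
\item \label{item: A} If $d=2$, then $2\alpha_m A(C(h)) \le \En(h)$. Equality holds exactly for the shapes listed in Part~2 of Theorem~\ref{thm: area}.
\end{enumerate}
\end{theorem}

\subsection{Basic facts from convex geometry} \label{sec: facts}
We refer to Schneider~\cite{Schneider} for the background.

$\bullet$ Both $W$ and $\vol$ are continuous in the Hausdorff metric. Hence $h \mapsto F(C(h))$ is continuous in the uniform norm. The set $\{h \in \Hm: \En(h) \le 1\}$ is compact in this norm, by the Arzel\`a--Ascoli theorem and lower semi-continuity of the energy. So the maximum
\begin{equation} \label{eq: c_F}
c_F := \max\{F(C(h)) : h \in \Hm, \ \En(h) \le 1\}
\end{equation}
is attained and positive. By homogeneity, $F(C(h)) \le c_F \En(h)^{\kappa/2}$ for all $h \in \Hm$.

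$\bullet$ For every non-empty compact convex $C$, the function
\begin{equation} \label{eq: convex in x}
x \mapsto F(\conv(C \cup \{x\})) \quad \text{is convex on } \R^d.
\end{equation}
This is a special case of a result of Rogers and Shephard~\cite{RS}, and it is easy to see directly. For $F=W$, the support function of the hull is $\max(s_C(u), u \cdot x)$. For $F=\vol$, by continuity we may assume that $C$ is a full-dimensional polytope. If its facets $f$ have $(d-1)$-volumes $|f|$ and outer unit normals $\nu_f$, then
\begin{equation} \label{eq: add point}
\vol(\conv(C \cup \{x\})) = \vol(C) + \frac1d \sum_f |f| \, \big(\nu_f \cdot x - s_C(\nu_f)\big)_+.
\end{equation}

$\bullet$ Let $d=2$. Write $b_C(u) := s_C(u) + s_C(-u)$ for the width function, and $v^\bot$ for $v$ rotated through $\pi/2$. Let $\gamma:[t_0,t_1] \to \R^2$ be an absolutely continuous curve that starts in a compact convex set $C'$, and let $C$ be the convex hull of $C'$ and $\gamma$. Then
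\begin{equation} \label{eq: growth}
A(C) - A(C') \le \frac12 \int_{t_0}^{t_1} b_C(\gamma'(t)^\bot) \, dt.
\end{equation}
Indeed, if $D$ is a convex polygon and $y \in D$, then by \eqref{eq: add point} adding the point $y+v$ increases the area by at most $\frac12 \sum_f |f| (\nu_f \cdot v)_+ = \frac12 b_D(v^\bot)$. By approximation, this bound holds for every compact convex $D$. Now add to $C'$, one by one, the vertices of a polygonal line inscribed in $\gamma$. All the intermediate sets lie in $C$, and $b_C$ is sublinear, so the total increase is at most the right-hand side of \eqref{eq: growth}. It remains to refine the polygonal line.

$\bullet$ For a rectifiable curve $\gamma$ in $\R^d$,
\begin{equation} \label{eq: one curve}
W(\conv \gamma) \le \length \gamma, \qquad \text{and} \qquad A(\conv \gamma) \le \frac{(\length \gamma)^2}{2\pi} \ \text{ if } d=2.
\end{equation}
Equality holds exactly when $\gamma$ runs once along a segment, respectively along a half-circle. See~\cite[Appendix]{AV} for the first inequality and~\cite{Moran, Tilli} for the second one.

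\subsection{Straightening the arms}
The idea is that a point on an arm is a convex combination of a later point on the same arm and of a distant auxiliary point. By \eqref{eq: convex in x}, we may delete the first point at the price of inserting the auxiliary one with a small probability.

Fix $h \in \Hm$ and an integer $n \ge 2$. Put $p_{ij} := h_i(j/n)$ for $0 \le j \le n$, and
\[
x_{ij} := (j+1) p_{ij} - j p_{i,j+1}, \qquad 1 \le j<n.
\]
Let $\eta_{ij}$, for $1 \le i \le m$ and $1 \le j<n$, be independent variables with values in $\{0,1\}$ and $\P(\eta_{ij}=1) = 1/(j+1)$.

\begin{lem} \label{lem: random}
We have
\[
F\big(\conv\{p_{ij} : i \le m, \ 0 \le j \le n\}\big) \le \E F\big(\conv\{0, \ p_{in}, \ \eta_{ij}x_{ij} : i \le m, \ 1 \le j<n\}\big).
\]
\end{lem}

\begin{proof}
Note that $p_{ij} = \frac{j}{j+1} p_{i,j+1} + \frac{1}{j+1} x_{ij}$. So for any finite set $Y$ that contains $0$ and $p_{i,j+1}$, property \eqref{eq: convex in x} gives
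\begin{align*}
F(\conv(Y \cup \{p_{ij}\})) &\le \frac{j}{j+1} F(\conv Y) + \frac{1}{j+1} F(\conv(Y \cup \{x_{ij}\})) \\
&= \E F(\conv(Y \cup \{\eta_{ij} x_{ij}\})).
\end{align*}
For each $i$, apply this for $j=1, \ldots, n-1$ in turn, conditionally on the variables already introduced. When $p_{ij}$ is replaced, the point $p_{i,j+1}$ is still present.
\end{proof}

\begin{prop} \label{prop: transfer}
Let $c>0$, and let $(F,\Psi)$ be either $(W, c \tr)$ or $(\vol, c \det)$. Assume that
\begin{equation} \label{eq: vectors}
F(\conv\{0, y_1, \ldots, y_N\})^2 \le \Psi\Big( \sum_{i=1}^N y_i y_i^\top \Big)
\end{equation}
for all $N \ge 1$ and all $y_1, \ldots, y_N \in \R^d$. Then $F(C(h))^2 \le \Psi(G(h))$ for all $m \ge 1$ and $h \in \Hm$. If the two sides are equal and positive, then all the arms of $h$ are straight.
\end{prop}

\begin{proof}
We write $\preceq$ for the positive semi-definite order. The function $\Psi$ is non-decreasing in this order on positive semi-definite matrices.

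Let $F_n$ be the left-hand side in Lemma~\ref{lem: random}. By this lemma, Jensen's inequality and \eqref{eq: vectors},
\[
F_n^2 \le \E \Psi\Big( \sum_i p_{in} p_{in}^\top + \sum_{i,j} \eta_{ij} x_{ij} x_{ij}^\top \Big).
\]
The matrices $x_{ij}x_{ij}^\top$ have rank at most one. Hence the expression under the expectation is affine in each $\eta_{ij}$ separately, for both choices of $\Psi$. By independence,
\begin{equation} \label{eq: G star}
F_n^2 \le \Psi(G_n^*), \qquad \text{where} \quad G_n^* := \sum_i p_{in} p_{in}^\top + \sum_{i,j} \frac{x_{ij} x_{ij}^\top}{j+1}.
\end{equation}

Let us compare $G_n^*$ with $G(h)$. Put $\Delta_{ij} := p_{ij} - p_{i,j-1}$. Expanding the products, we see that
\[
\frac{x_{ij} x_{ij}^\top}{j(j+1)} = \frac{p_{ij} p_{ij}^\top}{j} + \Delta_{i,j+1} \Delta_{i,j+1}^\top - \frac{p_{i,j+1} p_{i,j+1}^\top}{j+1}.
\]
Since $p_{i1} = \Delta_{i1}$, summation over $1 \le j<J$ yields, for any $1 \le J \le n$,
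\begin{equation} \label{eq: telescope}
B_n(J) := \sum_i \sum_{j<J} \frac{n \, x_{ij} x_{ij}^\top}{j(j+1)} = \sum_i \Big( n \sum_{j=1}^J \Delta_{ij} \Delta_{ij}^\top - \frac nJ \, p_{iJ} p_{iJ}^\top \Big).
\end{equation}
Put $G_n := n \sum_i \sum_{j=1}^n \Delta_{ij} \Delta_{ij}^\top$. The Cauchy--Schwarz inequality gives $G_n \preceq G(h)$. By \eqref{eq: telescope} with $J=n$, for any $J \le n$ we have
\[
G_n - G_n^* = \sum_i \sum_{j<n} \Big(1 - \frac jn\Big) \frac{n \, x_{ij} x_{ij}^\top}{j(j+1)} \succeq \Big(1 - \frac Jn\Big) B_n(J).
\]

Fix a dyadic rational $\tau \in (0,1)$, take $J = \tau n$, and let $n \to \infty$ along the powers of two. Then $F_n \to F(C(h))$. The averages of $h_i'$ over the dyadic intervals converge to $h_i'$ in $L^2$, so by \eqref{eq: telescope},
\[
B_n(\tau n) \to B(\tau) := \sum_i \int_0^\tau \Big(h_i'(t) - \frac{h_i(\tau)}{\tau}\Big) \Big(h_i'(t) - \frac{h_i(\tau)}{\tau}\Big)^\top dt.
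\]
We have shown that $0 \preceq G_n^* \preceq G(h) - (1-\tau) B_n(\tau n)$. So the matrix $G(h) - (1-\tau)B(\tau)$ is positive semi-definite, and \eqref{eq: G star} gives
\begin{equation} \label{eq: improved}
F(C(h))^2 \le \Psi\big(G(h) - (1-\tau) B(\tau)\big) \le \Psi(G(h)).
\end{equation}

If $\Psi(G(h))>0$, the last inequality is strict unless $B(\tau)=0$. For the determinant this holds because $G(h)$ is then positive definite. Finally, $B(\tau)=0$ means that every arm is linear on $[0,\tau]$, and $\tau$ can be arbitrarily close to $1$.
\end{proof}

The random family in Lemma~\ref{lem: random} may have many more than $m$ members. This is why Proposition~\ref{prop: transfer} is sharp only when $m$ is large enough.

\subsection{Finite families of vectors}
Here we verify the hypothesis \eqref{eq: vectors}. For the mean width we use the following result; see~\cite{KN} for its origin, \cite{HJN} for $d \le 3$, and~\cite{OpenAI, Heilman} for all $d$.

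\begin{theorem*}[Propeller theorem]
For every finite measurable partition $D_0, \ldots, D_N$ of $\R^d$,
\[
\sum_{i=0}^N \big|\E[Z; Z \in D_i]\big|^2 \le \frac{9}{8\pi}.
\]
\end{theorem*}

\begin{lem} \label{lem: width}
For $y_1, \ldots, y_N \in \R^d$ we have $W(\conv\{0,y_1, \ldots, y_N\})^2 \le \frac94 \sum_i |y_i|^2$. If $d=2$ and the two sides are equal and positive, then exactly three of the $y_i$ are non-zero, and they are the vertices of an equilateral triangle centred at the origin.
\end{lem}

\begin{proof}
Put $y_0:=0$. Let $D_i$ be the set of $u \in \R^d$ such that $i$ is the first index maximising $u \cdot y_i$, and put $z_i := \E[Z; Z \in D_i]$. Then
\[
W(\conv\{y_0, \ldots, y_N\}) = \sqrt{2\pi} \sum_{i=1}^N y_i \cdot z_i \le \sqrt{2\pi} \Big(\sum_{i=1}^N |y_i|^2\Big)^{1/2} \Big(\sum_{i=0}^N |z_i|^2\Big)^{1/2},
\]
and the propeller theorem gives the inequality.

If both sides in the lemma are equal and positive, then $z_0=0$ and $y_i = t z_i$ for some $t>0$ and all $i \ge 1$. For $d=2$, each $D_i$ is either a null set or, up to a null set, a sector with apex at the origin. By Lemma~\ref{lem: sectors} in the Appendix, equality requires exactly three sectors, each of angle $2\pi/3$. This gives the claim.
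\end{proof}

The next lemma is related to the problem on projections of simplices studied by Filliman~\cite{Fil}, and we need it only as an input for Proposition~\ref{prop: transfer}. The idea of comparing the cones over the facets with orthants is taken from Ivanov's work~\cite{Iva26} on projections of the cross-polytope. We use the Brunn--Minkowski inequality in place of his Gaussian solid angles.

\begin{lem} \label{lem: volume}
For $y_1, \ldots, y_N \in \R^d$, put $P := \conv\{0, y_1, \ldots, y_N\}$ and $G := \sum_i y_i y_i^\top$. Then $d! \vol(P) \le 2^{d/2} \sqrt{\det G}$. If $\det G>0$, equality holds if and only if the non-zero $y_i$ are $\pm a_1, \ldots, \pm a_d$, each taken once, for a basis $a_1, \ldots, a_d$ of $\R^d$.
\end{lem}

\begin{proof}
If $G$ is singular, both sides vanish. Otherwise, after a linear change of variables, $G$ is the identity matrix. Then the map $T:\R^N \to \R^d$ given by $Tu := \sum_i u_i y_i$ is a contraction. Let $U := \{u \in [0,\infty)^N : |u| \le 1\}$ and $Q := T(U)$, and let $\omega_d$ be the volume of the unit ball of $\R^d$.

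Any two points of $U$ have a non-negative scalar product, so they are at distance at most $\sqrt2$. Hence $\frac12(Q-Q)$ lies in the centred ball of radius $2^{-1/2}$. By the Brunn--Minkowski inequality,
\begin{equation} \label{eq: BM}
\vol(Q) \le \vol\big(\tfrac12(Q-Q)\big) \le 2^{-d/2} \omega_d.
\end{equation}

Triangulate, without new vertices, the facets of $P$ that do not contain the origin. Each simplex of the triangulation has the vertex set $y_\sigma = (y_i)_{i \in \sigma}$ for some set $\sigma$ of $d$ indices. The cones $\pos(y_\sigma)$ spanned by these sets have disjoint interiors, and
\begin{equation} \label{eq: cones}
d! \vol(P) = \sum_\sigma |\det y_\sigma|.
\end{equation}
The set $Q_\sigma := T(U \cap \R^\sigma)$ lies in $Q \cap \pos(y_\sigma)$ and has volume $2^{-d} \omega_d |\det y_\sigma|$. Summing over $\sigma$, we get
\begin{equation} \label{eq: packing}
2^{-d} \omega_d \, d! \vol(P) \le \vol(Q).
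\end{equation}
Together with \eqref{eq: BM}, this proves the inequality.

The families $\pm a_1, \ldots, \pm a_d$ clearly give equality. Conversely, assume equality. Then $Q$ is a ball of radius $2^{-1/2}$, by the equality case of the Brunn--Minkowski inequality. Since
\begin{equation} \label{eq: support Q}
s_Q(u)^2 = \sum_i (y_i \cdot u)_+^2,
\end{equation}
we have $s_Q(u)^2 + s_Q(-u)^2 = |u|^2$, so this ball is centred at the origin. Equality in \eqref{eq: packing} means that the closed sets $Q_\sigma$ cover $Q$. Fix one $\sigma$. Inside the open cone spanned by $y_\sigma$, the sets $Q_\sigma$ and $Q$ coincide. Therefore $|Tu|^2 = |u|^2/2$ on the positive orthant of $\R^\sigma$, that is, the vectors $y_i$, $i \in \sigma$, are orthogonal and have length $2^{-1/2}$.

For $i \in \sigma$, formula \eqref{eq: support Q} with $u=y_i$ now shows that $y_j \cdot y_i \le 0$ for all $j \ne i$. For distinct $i, i' \in \sigma$,
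\[
0 = y_i^\top G y_{i'} = \sum_{j \notin \sigma} (y_j \cdot y_i)(y_j \cdot y_{i'}),
\]
and all the terms are non-negative. So each $y_j$ with $j \notin \sigma$ lies on one of the rays spanned by $-y_i$, $i \in \sigma$. On each of these rays the squared lengths add up to $1/2$. If $r_i \le 2^{-1/2}$ is the largest length on the $i$th ray, then $d! \vol(P) = \prod_{i \in \sigma} (2^{-1/2} + r_i)$. Hence every $r_i$ equals $2^{-1/2}$, and the remaining vectors vanish.
\end{proof}

\subsection{Three planar curves}
For $d=2$ and $m=3$ there is no spare arm, and we examine an extremal bouquet directly. Ivanov~\cite{Iva18} used perturbations of a similar kind for extremal families of vectors.

\begin{prop} \label{prop: three}
For $d=2$ and non-zero $h \in \mathcal H_3$, we have $A(C(h)) \le \frac{\sqrt3}{4} \En(h)$. Equality holds if and only if $h$ is a regular $3$-star.
\end{prop}

\begin{proof}
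Regular $3$-stars give equality, so the constant in \eqref{eq: c_F} satisfies $c_A \ge \sqrt3/4$. Let $h$ be any maximiser in \eqref{eq: c_F}, and put $C := C(h)$. We must show that $c_A = \sqrt3/4$ and that $h$ is a regular $3$-star.

We have $\En(h)=1$, and no bouquet with the same area has a smaller energy. Hence each arm $h_i$ has a constant speed $L_i$, as otherwise we could reparametrise it. In particular, $L_1^2+L_2^2+L_3^2=1$. Moreover, $G(h)$ is half the identity matrix. Indeed, $G(h)$ is non-singular since $A(C)>0$, and the area-preserving map $(\det G(h))^{1/4} G(h)^{-1/2}$ transforms $h$ into a bouquet of energy $2\sqrt{\det G(h)}$. This is less than $\tr G(h)$ unless $G(h)$ is scalar.

1.\ We first show that $b_C(u) \le 1$ for every unit vector $u$. The functions $f_i := u \cdot h_i$ satisfy $\sum_i \int_0^1 (f_i')^2 = 1/2$. Let the maximum of $u \cdot x$ over $C$ be attained on the arm $h_i$, and the minimum on $h_j$. If $i=j$, then $b_C(u) \le \int_0^1 |f_i'| \le 2^{-1/2}$. Otherwise,
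\[
b_C(u) \le \int_0^1 |f_i'| + \int_0^1 |f_j'| \le \Big( 2\int_0^1 (f_i')^2 + 2\int_0^1 (f_j')^2 \Big)^{1/2} \le 1.
\]
Call $u$ {\it tight} if $b_C(u)=1$. In this case all the last inequalities are equalities, so the three functions $u \cdot h_i(t)$ are $t/2$, $-t/2$ and $0$, in some order.

2.\ Take an arm with $L_i>0$. Let $b_i$ be the essential supremum of $b_C(h_i'(t)^\bot/L_i)$ over $t \in [0,1]$, so that $b_i \le 1$. For $\varepsilon \in (0,1)$, let $g$ be obtained from $h$ by replacing $h_i$ with $t \mapsto h_i((1-\varepsilon)t)$. Then $\En(g) = 1 - (2\varepsilon - \varepsilon^2) L_i^2$. By \eqref{eq: growth},
\[
c_A - \tfrac12 \varepsilon L_i b_i \le A(C(g)) \le c_A \En(g) = c_A - c_A (2\varepsilon - \varepsilon^2) L_i^2.
\]
Letting $\varepsilon \to 0$, we obtain
\begin{equation} \label{eq: tip}
4 c_A L_i \le b_i \le 1.
\end{equation}
The longest arm has $L_i \ge 1/\sqrt3$. Hence $c_A = \sqrt3/4$.

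3.\ Now \eqref{eq: tip} gives $L_i \le 1/\sqrt3$ for each arm. So $L_i = 1/\sqrt3$ and $b_i=1$ for all $i$. As $b_C$ is continuous, there is a tight vector $u$. Take the arm with $u \cdot h_i(t) = t/2$. Almost everywhere, its velocity makes the angle $\pi/6$ with $u$, so its unit normal takes at most two values, neither of them parallel to $u$. Since $b_i=1$, one of these values, say $u'$, is tight.

By Step 1, all the arms are linear in the two independent directions $u$ and $u'$, so they are straight. Also by Step 1, the sum of their tips is orthogonal to both $u$ and $u'$, so it is zero. Three vectors of equal length with zero sum form a regular $3$-star.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: iso}.]
First let $m \le 2$. The arms form one curve, whose length is at most $\sqrt{m\En(h)}$ by the Cauchy--Schwarz inequality. Equality holds if and only if all the arms move with the same constant speed. Hence Parts~\ref{item: W}) and~\ref{item: A}) follow from \eqref{eq: one curve} and its equality cases.

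For $m \ge 3$, Part~\ref{item: W}) follows from Lemma~\ref{lem: width} and Proposition~\ref{prop: transfer}. In the case of equality the arms are straight, so the last statement of that lemma applies to their tips. A regular $3$-star with arms of length $r$ has $W^2 = 27r^2/4$ and $\En = 3r^2$, so it gives equality in every dimension.

The first inequality in Part~\ref{item: V}) follows from Lemma~\ref{lem: volume} and Proposition~\ref{prop: transfer}. The second one is the inequality between the arithmetic and geometric means of the eigenvalues of $G(h)$. If both are equalities, then the arms are straight, the non-zero tips are $\pm a_1, \ldots, \pm a_d$, and $G(h) = 2\sum_j a_j a_j^\top$ is scalar. The last condition means that the $a_j$ are orthogonal and of equal length. The converse is immediate.

Finally, Part~\ref{item: A}) is Proposition~\ref{prop: three} for $m=3$, and it is Part~\ref{item: V}) for $m \ge 4$.
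\end{proof}

\section{Proofs of the main results} \label{sec: proofs}

\subsection{Basic facts on large deviations} ~

$\bullet$ Random elements $\xi_n$ of a Polish space satisfy the LDP with speed $n$ and a rate function $\J$ if
\[
\liminf_{n \to \infty} \frac1n \log \P(\xi_n \in O) \ge -\inf_O \J, \qquad \limsup_{n \to \infty} \frac1n \log \P(\xi_n \in K) \le -\inf_K \J
\]
for all open sets $O$ and closed sets $K$. All our rate functions have compact sub-level sets. By the contraction principle~\cite[Theorem~4.2.1]{DZ}, if $f$ is continuous, then $f(\xi_n)$ satisfies the LDP with the rate function $x \mapsto \inf\{\J(\xi) : f(\xi)=x\}$.

$\bullet$ Let $S_n(\cdot)$ be the bouquet whose $i$th arm interpolates linearly between the values $S^{(i)}_k$ at the times $k/n$. Then $C(S_n(\cdot)) = C_n$. Together, the $m$ walks form one walk in $\R^{md}$, whose increments have the rate function $\sum_i I(v_i)$. Suppose that $X$ has a finite Laplace transform. By Mogulskii's theorem~\cite[Theorem~5.1.2]{DZ}, the sequence $S_n(\cdot)/n$ satisfies the LDP in the uniform norm with the rate function
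\begin{equation} \label{eq: action}
\mathcal I(h) := \sum_{i=1}^m \int_0^1 I(h_i'(t)) \, dt
\end{equation}
for absolutely continuous $h$ with $h(0)=0$, and $\mathcal I(h) := \infty$ otherwise. For standard Gaussian $X$ we have $\mathcal I = \En/2$.

\subsection{Main proofs}

\begin{proof}[\bf Proof of Theorems~\ref{thm: width}, \ref{thm: area} and~\ref{thm: volume}.]
We have $F(C_n)/n^\kappa = F(C(S_n(\cdot)/n))$. By the contraction principle, this sequence satisfies the LDP with the rate function
\begin{equation} \label{eq: J}
\J_F(x) = \inf\big\{\tfrac12 \En(h) : F(C(h)) = x\big\} = \tfrac12 (x/c_F)^{2/\kappa}, \qquad x \ge 0,
\end{equation}
where the second equality follows from \eqref{eq: c_F} by scaling. The set $H_F(x)$ consists of the maximisers in \eqref{eq: c_F}, multiplied by $(x/c_F)^{1/\kappa}$.

The function $\J_F$ is continuous and strictly increasing on $[0,\infty)$, which gives \eqref{eq: tail}. To prove \eqref{eq: shape}, let $K$ be the closed set of continuous $h$ that satisfy $F(C(h)) \ge x$ and are at uniform distance at least $\varepsilon$ from $H_F(x)$. Every $h \in K$ has $\mathcal I(h) > \J_F(x)$. Since $\mathcal I$ has compact sub-level sets, $\inf_K \mathcal I > \J_F(x)$. So $\P(S_n(\cdot)/n \in K)$ is exponentially smaller than the probability in \eqref{eq: tail}.

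By Theorem~\ref{thm: iso},
\begin{equation} \label{eq: constants}
c_W = \sqrt{w_m}, \qquad c_A = \frac{1}{2\alpha_m}, \qquad c_{\vol} \le \frac{1}{d!}\Big(\frac2d\Big)^{d/2}.
\end{equation}
The maximum in \eqref{eq: c_F} is attained, so the last relation is an equality if and only if $\Hm$ contains a cross, that is, $m \ge 2d$. Substituting \eqref{eq: constants} into \eqref{eq: J} gives all the rate functions and the strict inequality in Part 3 of Theorem~\ref{thm: volume}. The equality cases of Theorem~\ref{thm: iso} give the optimal trajectories.

It remains to prove Part 2 of Theorem~\ref{thm: width}. For $g, h \in \Hm$ we have $C(h) \subset C(g) + C(h-g)$. Since $W$ is monotone and additive under Minkowski sums,
\[
|W(C(h)) - W(C(g))| \le \sqrt{w_m \En(h-g)}.
\]
If the increments of the walks are changed by vectors $\delta_{ik}$, then the change of $S_n(\cdot)$ has energy $n \sum_{i,k} |\delta_{ik}|^2$. Thus $W_n$ is a $\sqrt{w_m n}$-Lipschitz function of a standard Gaussian vector. The Gaussian concentration inequality~\cite[Theorem~5.6]{BLM} completes the proof.
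\end{proof}

\subsection{Continuous time}

\begin{proof}[\bf Proof of Theorem~\ref{thm: BM}.]
Let $B$ be the Brownian motion in $\R^{md}$ formed by the $m$ given ones. The trajectory $(B_{Tt}/T)_{0 \le t \le 1}$ has the same law as $(B_t/\sqrt T)_{0 \le t \le 1}$. By Schilder's theorem~\cite[Theorem~5.2.3]{DZ}, it satisfies the LDP with speed $T$ and the rate function $\En/2$. The proof of \eqref{eq: J}, \eqref{eq: tail} and \eqref{eq: shape} now applies without change. The last claim follows because $\vol(\mathsf C_T)$ has the same law as $T^{d/2} \vol(\mathsf C_1)$.
\end{proof}

\subsection{Non-Gaussian increments}

\begin{proof}[\bf Proof of Proposition~\ref{prop: radial}.]
By the contraction principle, the LDP holds with the rate function $\inf\{\mathcal I(h): F(C(h))=x\}$. The function $\phi(r) := \underline I(\sqrt r)$ is convex, non-negative, lower semi-continuous, zero at the origin, and not identically zero. So it is non-decreasing and grows at least linearly at infinity. In particular, $\mathcal I(h)<\infty$ implies $h \in \Hm$. For such $h$ with $F(C(h))=x$, Jensen's inequality and \eqref{eq: J} give
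\[
\mathcal I(h) = \sum_{i=1}^m \int_0^1 \phi(|h_i'(t)|^2) \, dt \ge m \phi(\En(h)/m) \ge m \phi(2\J_F(x)/m).
\]
In each of the cases listed, Theorem~\ref{thm: iso} provides a bouquet in $H_F(x)$ whose $m$ arms all move with the same constant speed. For this bouquet both inequalities are equalities.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor: LIL}.]
Apply Strassen's functional law of the iterated logarithm to the combined walk in $\R^{md}$, which has zero mean and identity covariance matrix; see~\cite{Strassen} and~\cite[Section~2]{CSSW}. Almost surely, the sequence $S_n(\cdot)/\ell_n$ is relatively compact in the uniform norm, and its set of limit points is $\{h \in \Hm : \En(h) \le 1\}$. Hence $\limsup_n F(C_n)/\ell_n^\kappa = c_F$, and the values of $c_F$ are given by \eqref{eq: constants}.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lem}{0}

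\subsection*{Planar sectors}
The following elementary case of the propeller theorem goes back to~\cite{KN}. We include it for the sake of its equality statement.

\begin{lem} \label{lem: sectors}
If $\R^2$ is partitioned into finitely many sectors $D_i$ of positive angles with apex at the origin, then $\sum_i |\E[Z; Z \in D_i]|^2 \le 9/(8\pi)$. Equality holds only for three sectors of angle $2\pi/3$.
\end{lem}

\begin{proof}
If $D_i$ has angle $2\theta_i$, then $|\E[Z; Z \in D_i]| = \sin\theta_i/\sqrt{2\pi}$. So we must bound $\sum_i \sin^2\theta_i$ by $9/4$, given that $\sum_i \theta_i = \pi$. With at most three angles, adding zero angles if necessary, this sum equals $2 + 2\cos\theta_1\cos\theta_2\cos\theta_3$. It is at most $9/4$, with equality only if all three angles are $\pi/3$.

With four or more angles, the two smallest ones satisfy $\theta+\theta' \le \pi/2$. This inequality is strict unless there are exactly four angles, all equal to $\pi/4$, in which case the sum is $2$. Since
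\[
\sin^2(\theta+\theta') - \sin^2\theta - \sin^2\theta' = 2\sin\theta \sin\theta' \cos(\theta+\theta'),
\]
in all the other cases merging these two angles strictly increases the sum. Induction on the number of angles finishes the proof.
\end{proof}

\subsection*{Four curves in space}
We prove the claim of Example~\ref{ex: four}. Four vectors contain four triples. So for a bouquet with four straight arms in $\R^3$, formula \eqref{eq: cones} and the Cauchy--Schwarz and Cauchy--Binet formulas give
\[
6 \vol(C(h)) \le 2\sqrt{\det G(h)} \le 2(\En(h)/3)^{3/2}.
\]
Equality holds when the tips $y_1, \ldots, y_4$ are the vertices of a centred regular tetrahedron. Normalise it so that $|y_i|^2 = 3/4$ and $y_i \cdot y_j = -1/4$ for $i \ne j$. Then $\En(h)=3$, and the barycentric coordinates of a point $y$ are $\frac14 + y_j \cdot y$.

The vector $u := -(y_2+y_3)$ has unit length. Prolong the first arm from $y_1$ to $y_1 + \varepsilon u$, and reparametrise it with constant speed. The new tip has two negative barycentric coordinates, both equal to $-\varepsilon/2$. By \eqref{eq: add point}, the volume is multiplied by $1+\varepsilon$. The energy becomes $3 + \sqrt3\,\varepsilon + \varepsilon^2$, so $\En^{3/2}$ is multiplied only by $1 + \frac{\sqrt3}{2}\varepsilon + O(\varepsilon^2)$. For small $\varepsilon>0$, the new bouquet therefore beats every bouquet with four straight arms.

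\end{document}
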